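\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
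\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\IF}{\mathrm{IF}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Robust estimation of stationary\\[2mm] continuous-time ARMA models\\[2mm] with an unknown driving L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a robust estimator for the coefficients of an equidistantly sampled CARMA$(p,q)$ process which uses no information on the driving L\'evy process. It is strongly consistent and asymptotically normal at rate $\sqrt n$ for every non-deterministic L\'evy process with a finite logarithmic moment, which is the condition for the stationary process to exist. No symmetry, Fisher consistency or rank condition is assumed. If the L\'evy process has jumps, neither the Nyquist condition nor the minimum phase condition is needed. When a fraction $\delta$ of the observations is replaced arbitrarily, the error is at most $C\delta+O_P(n^{-1/2})$. The estimator rests on a commutation identity for the logarithm of the characteristic function, which eliminates the unknown L\'evy exponent. The scale of the noise can be estimated with the same guarantees when its law is known up to scale. We show that the standard deviation of noise with an unknown law has no estimator that is both consistent and resistant.
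\end{abstract}

\noindent\emph{Keywords:} aliasing, CARMA process, empirical characteristic function, heavy tails, identifiability, influence functional, resistance, semiparametric estimation

\section{Introduction}

We study the estimation of a continuous-time ARMA (CARMA) process from equidistant observations which may contain outliers, when nothing is known about the distribution of the noise. A \emph{CARMA$(p,q)$ process}, $p>q\ge0$, is a stationary solution of the formal equation
\[
 a(D)Y_t=c(D)DL_t,\qquad t\in\R,
\]
where $a$ and $c$ are polynomials of degrees $p$ and $q$, $D$ is differentiation in $t$, and $L$ is a L\'evy process. A rigorous definition, following \citet{Br01}, is recalled in Section~\ref{s2}. Sampled on a grid, the process solves an ARMA equation, but the innovations of this equation are in general dependent. Methods that exploit independent residuals, such as those of \citet{MPY} and \citet{Ve}, are therefore not available.

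Most of the existing theory rests on second moments. This includes the quasi maximum likelihood estimator of \citet{SS} and the Whittle estimator, which \citet{BFS} recently extended to renewal sampling. These estimators are sensitive to outliers. Moreover, \citet{FM} proved that the Whittle estimator is in general inconsistent for stable noise.

The work closest to ours is \citet{FK}. They fit an auxiliary autoregression to the data with a generalized M-estimator (GM-estimator) and match it to least squares fits of simulated paths. Their main result (Theorem~5.3 of the arXiv version) states that this robust indirect estimator is weakly consistent and asymptotically normal. It assumes $\E|L_1|^{4+\delta}<\infty$, the Nyquist condition on the zeros of $a$, two rank conditions, and the Fisher consistency condition
\begin{equation}\label{fisher}
 \pi^{\mathrm{GM}}(\vt_0)=\pi(\vt_0).
\end{equation}
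Condition \eqref{fisher} says that the GM-functional equals the parameter of the best linear predictor. It is a restriction on the law of $L$. They verify it when the prediction error is conditionally symmetric and the GM-estimator is tuned to the law of that error; their example is Brownian motion.

Other estimators built from bounded statistics need a parametric model for the noise. \citet{LP} use the empirical characteristic function for moving averages of a symmetric stable process. They assume identifiability and a rank condition, and verify both for a subfamily of CARMA$(2,1)$ models. \citet{AFP} treat parametric time series models by maximum mean discrepancy, with bounds under arbitrary contamination and limit theorems under mixing conditions. In the opposite direction, \citet{BPW} estimate an unknown L\'evy measure when the kernel is given. We know of no result that gives a robust and consistent estimator of general CARMA coefficients for an unknown noise law, even when all moments are finite.

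This paper provides such an estimator. It has the following properties.
\begin{itemize}
\item It is strongly consistent and asymptotically normal for \emph{every} non-deterministic L\'evy process with $\E\log^+|L_1|<\infty$ (Theorem~\ref{main}). Nothing like \eqref{fisher} is assumed.
\item Identifiability and the rank condition are proved. If $L$ has jumps, they hold without the Nyquist and minimum phase conditions (Theorem~\ref{ident}).
\item Its error grows at most linearly in the amount of contamination (Theorem~\ref{robust}).
\end{itemize}
We normalize $c$ to be monic, so that the scale is part of $L$. In \citet{FK} the variance of $L_1$ is known and the leading coefficient of $c$ may be a parameter. We show that this one parameter cannot be estimated robustly unless the law of $L$ is restricted (Proposition~\ref{noscale}). It can be estimated if that law is known up to scale (Theorem~\ref{scale}).

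The idea is as follows. Let $\psi(x)=-\log|\E\e^{ixL_1}|$. The corresponding function for a linear combination of observations is a multiplicative convolution $\psi\star\rho$, where $\rho$ depends only on the CARMA coefficients. For two linear combinations we have
\[
 (\psi\star\rho)\star\rho'=(\psi\star\rho')\star\rho .
\]
The inner convolutions can be estimated from the data by bounded statistics, and the outer ones can be computed from a candidate parameter. Thus $\psi$ never has to be estimated. This is a multiplicative version of the cross-relation that \citet{XLTK} use for blind channel identification. The commutativity itself is familiar from the theory of random integral mappings \citep{Ju}. Evaluating the logarithm of the characteristic function away from the origin is an established tool in source separation \citep{Ye}. That non-Gaussian noise helps identification is known from \citet{LR} for the phase of a discrete-time linear process, and from \citet{RH} for the drift of an Ornstein--Uhlenbeck process observed in equilibrium.

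Section~\ref{s2} describes the model. Section~\ref{s3} derives the estimating equation, states that it identifies the parameter, and defines the estimator. Section~\ref{s4} contains the limit theorem, the robustness properties and the results on the scale. We conclude in Section~\ref{s5} and collect all proofs in Section~\ref{s6}.

\subsubsection*{Notation}
The Euclidean norm is $\|\cdot\|$, and gradients are row vectors. We write $\wh\eta(y)=\int\e^{it^Ty}\eta(t)\dd t$ for the Fourier transform. For a $p\times p$ matrix $B$, $\R[B]$ is the algebra of real polynomials in $B$. A vector $v$ is \emph{cyclic} for $B$ if $\R[B]v=\R^p$; in that case $Z\mapsto Zv$ is a bijection from $\R[B]$ to $\R^p$. Constants $C$ may depend on $\Theta$, $\vt_0$, the law of $L$ and the smoothing density $\zeta$ introduced below, and their value may differ between occurrences.

\section{Preliminaries}\label{s2}

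\subsection{The CARMA model}

Fix $p>q\ge0$. For $\vt=(a_1,\dots,a_p,c_1,\dots,c_q)\in\Theta\subset\R^{p+q}$ put
\[
 a_\vt(z)=z^p+a_1z^{p-1}+\dots+a_p,\qquad c_\vt(z)=z^q+c_1z^{q-1}+\dots+c_q .
\]
Let $A_\vt$ be the companion matrix with ones on the superdiagonal and last row $(-a_p,\dots,-a_1)$. Let $\bc_\vt=(c_q,\dots,c_1,1,0,\dots,0)^T\in\R^p$, and let $e_p$ be the last unit vector. The kernel
\[
 f_\vt(u)=\bc_\vt^T\e^{A_\vt u}e_p\,\mathbf 1_{[0,\infty)}(u)
\]
has Laplace transform $c_\vt/a_\vt$. The CARMA process with true parameter $\vt_0$ is
\[
 Y_t=\int_{-\infty}^t f_{\vt_0}(t-s)\dd L_s,\qquad t\in\R .
\]
We observe $\YY^n=(Y_1,\dots,Y_n)$. Any other grid distance reduces to $1$ by a change of the time unit. The law of $L$ enters through
\[
 \psi(x)=-\log|\E\e^{ixL_1}|=\frac{V}{2}x^2+\int(1-\cos xy)\,\nu(\mathrm dy),
\]
where $V\ge0$ and $\nu$ is the symmetrized L\'evy measure. The following conditions are in force throughout.

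\begin{assumptionA}\mbox{}
\begin{enumerate}
\item[(A.1)] $\Theta$ is compact and contains $\vt_0$ in its interior.
\item[(A.2)] $L$ is not deterministic, and $\E\log^+|L_1|<\infty$.
\item[(A.3)] For $\vt\in\Theta$, the zeros of $a_\vt$ have negative real parts, and $a_\vt$ and $c_\vt$ are coprime.
\item[(A.4)] For $\vt\in\Theta$, no two zeros of $a_\vt$ differ by a non-zero integer multiple of $2\pi i$.
\item[(A.5)] \emph{If $\nu=0$}, then for $\vt\in\Theta$ the zeros of $c_\vt$ have negative real parts and the zeros of $a_\vt$ have imaginary parts in $(-\pi,\pi)$.
\end{enumerate}
\end{assumptionA}

\begin{remark}\mbox{}
\begin{enumerate}[(i)]
\item Under (A.3), the logarithmic moment is necessary and sufficient for the existence of the stationary process \citep{BL}.
\item Condition (A.5) consists of the usual minimum phase and Nyquist conditions. It is imposed only when $L$ is a Brownian motion with drift, where the data carry no information on $\vt_0$ beyond their autocorrelations. On a parameter space satisfying these two conditions, our results hold for every $L$ in (A.2).
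\item Condition (A.4) follows from the Nyquist condition and holds on an open dense set. It cannot simply be dropped. For $j\in\{1,3\}$ the CARMA$(2,0)$ kernel $f(u)=\e^{-u}\sin(j\pi u)/(j\pi)$ satisfies $f(u+1)=-\e^{-1}f(u)$ for $u\ge0$. With symmetric stable noise of suitable scales, both kernels give the same sampled AR(1) process.
\item We fix $q$ and use the coefficients as parameters. \citet{FK} allow smooth parametrizations with varying $q$, and assume the resulting rank condition.
\end{enumerate}
\end{remark}

\subsection{The autoregressive filter}

We work with blocks of length $r=3p-1$. Put
\[
 \bY_k=(Y_{k+1},\dots,Y_{k+r})^T,\qquad F_\vt(s)=(f_\vt(1-s),\dots,f_\vt(r-s))^T .
\]
Then $\bY_0=\int F_{\vt_0}(s)\dd L_s$. By the formula for the characteristic function of such an integral \citep{SY}, the function $\varphi(u)=\E\e^{iu^T\bY_0}$ has no zeros, and
\begin{equation}\label{kappa}
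 \kappa(u):=-\log|\varphi(u)|=\int_\R\psi(u^TF_{\vt_0}(s))\dd s,\qquad u\in\R^r .
\end{equation}
Write $\det(I-z\e^{A_\vt})=1-\phi_1z-\dots-\phi_pz^p$, so that $\phi_p\ne0$. Define $b_\vt\in\R^r$, the function $g_\vt$ and the curve $v_\vt(\cdot)$ by
\begin{gather*}
 b_\vt^Ty=y_{2p}-\sum_{j=1}^p\phi_jy_{2p-j},\qquad g_\vt(s)=b_\vt^TF_\vt(s),\\
 v_\vt(u)=(f_\vt(u),\dots,f_\vt(u+p-1))^T,\quad u\ge0,\qquad v_\vt=v_\vt(0).
\end{gather*}
The next lemma collects standard facts; for (b) compare \citet[Lemma~2.1]{BL}.

\begin{lemma}\label{filter}
Let $M_\vt$ be the companion matrix with last row $(\phi_p,\dots,\phi_1)$.
\begin{enumerate}[(a)]
\item There is a matrix $B_\vt$, similar to $A_\vt$ and smooth in $\vt$, such that $v_\vt(u)=\e^{B_\vt u}v_\vt$ and $\e^{B_\vt}=M_\vt$. Moreover $\R[B_\vt]=\R[M_\vt]$, and $v_\vt$ is cyclic for both matrices.
\item The function $g_\vt$ vanishes outside $(p,2p]$. On $(p,p+1)$ it is analytic and not constant.
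\item $\|F_\vt(s)\|$ is bounded away from $0$ and $\infty$ for $(\vt,s)\in\Theta\times[p,2p]$.
\end{enumerate}
\end{lemma}

\section{Estimation by a cross-relation}\label{s3}

Fix a radial probability density $\zeta\in C_c^\infty(\R^r)$, supported in the unit ball, with $\wh\zeta>0$ everywhere. One example is the density of $U(\tau_1+\tau_2)$, where $U$ is uniform on $[1/2,1]$, the $\tau_i$ have a smooth radial density $\zeta_0$ supported in the ball of radius $1/2$, and all three are independent. Indeed, $\wh\zeta(y)=2\int_{1/2}^1\wh\zeta_0(wy)^2\dd w$, and the integrand is analytic in $w$ and equals $1$ at $w=0$. Let $\zeta_1$ be the one-dimensional marginal density of $\zeta$.

For a continuous function $k$ on $\R^r$, $t\in\R^r$ and $x\in\R$ define
\[
 S_\vt k(t)=\int\zeta(\tau)\,[k(t+\tau+b_\vt)-k(t+\tau)]\dd\tau,\qquad
 \pi_\vt(t,x;k)=S_\vt[k(x\,\cdot)](t).
\]
When $k$ is an estimate of $\kappa$, the function $\pi_\vt$ plays the role of an auxiliary statistic. Its counterpart in the model is
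\[
 \rho_{\vt,t}(x)=\int_p^{2p}\left[\zeta_1\!\left(\frac{x-(t+b_\vt)^TF_\vt(s)}{\|F_\vt(s)\|}\right)-\zeta_1\!\left(\frac{x-t^TF_\vt(s)}{\|F_\vt(s)\|}\right)\right]\frac{\mathrm ds}{\|F_\vt(s)\|},
\]
a smooth function of $x$ with compact support. The \emph{cross-relation} is
\begin{equation}\label{Delta}
 \Delta_\vt(t;k)=\int\pi_\vt(t,x;k)\,\rho_{\vt,0}(x)\dd x-\int\pi_\vt(0,x;k)\,\rho_{\vt,t}(x)\dd x .
\end{equation}
It is linear in $k$ and does not involve the law of $L$. Let
\[
 K=\Big(1+\sup_{\Theta\times[p,2p]}\|F_\vt(s)\|\Big)\Big(1+\max_\Theta\|b_\vt\|\Big)^2,\qquad
 \mathbb B_t=\{u\in\R^r:\|u\|\le K(1+\|t\|)\}.
\]

\begin{lemma}\label{regular}
For $\vt\in\Theta$, $\Delta_\vt(t;k)$ depends only on the restriction of $k$ to $\mathbb B_t$. It is continuous in $(\vt,t)$, and so is $\nabla_\vt\Delta_\vt(t;k)$ for $\vt$ in the interior of $\Theta$. The absolute value of the former and the norm of the latter are at most $C(1+\|t\|)\sup_{\mathbb B_t}|k|$.
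\end{lemma}

\begin{theorem}\label{ident}
Let Assumption A hold.
\begin{enumerate}[(a)]
\item $\Delta_{\vt_0}(t;\kappa)=0$ for all $t\in\R^r$.
\item If $\vt\in\Theta$ and $\Delta_\vt(t;\kappa)=0$ for all $t$, then $\vt=\vt_0$.
\item If $\dot\vt\in\R^{p+q}$ and $\nabla_\vt\Delta_{\vt_0}(t;\kappa)\dot\vt=0$ for all $t$, then $\dot\vt=0$.
\end{enumerate}
\end{theorem}

In particular, for noise with jumps the law of $3p-1$ consecutive observations determines $a$ and $c$ among all polynomials of degrees $p$ and $q$ satisfying (A.3) and (A.4). So jumps remove the aliasing problem, even when the L\'evy measure is unknown.

To turn \eqref{Delta} into an estimator we damp the frequencies at which the logarithm is unstable. For a characteristic function $\wt\varphi$ on $\R^r$ put
\[
 m(t;\wt\varphi)=\min_{\mathbb B_t}|\wt\varphi|,\qquad
 D_\vt(t;\wt\varphi)=m(t;\wt\varphi)\,\Delta_\vt(t;-\log|\wt\varphi|),
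\]
with $D_\vt(t;\wt\varphi)=0$ if $m(t;\wt\varphi)=0$. Since $m\log(1/m)\le1$, Lemma~\ref{regular} gives
\begin{equation}\label{Dbound}
 |D_\vt(t;\wt\varphi)|\le C(1+\|t\|),\qquad\|\nabla_\vt D_\vt(t;\wt\varphi)\|\le C(1+\|t\|),
\end{equation}
uniformly in $\wt\varphi$.

\begin{definition}
Let $\omega(t)=\exp(-\|t\|^3)$, and let $T(\wt\varphi)$ be any minimizer over $\Theta$ of the continuous function
\[
 \LL(\vt;\wt\varphi)=\int_{\R^r}D_\vt(t;\wt\varphi)^2\,\omega(t)\dd t .
\]
For $n\ge r$ the \emph{cross-relation estimator} is a measurable choice of
\[
 \wh\vt_n=T(\wh\varphi_n),\qquad\text{where}\quad\wh\varphi_n(u)=\frac1{n-r+1}\sum_{k=0}^{n-r}\e^{iu^T\bY_k}.
\]
\end{definition}

\section{Properties of the estimator}\label{s4}

\subsection{Asymptotic normality}

Write $m_0(t)=m(t;\varphi)$ and $G(t)=\nabla_\vt\Delta_{\vt_0}(t;\kappa)^T$. Define
\begin{align*}
 J&=\int m_0(t)^2\,G(t)G(t)^T\omega(t)\dd t,\\
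 \IF(y)&=J^{-1}\int m_0(t)^2\,G(t)\,\Delta_{\vt_0}\big(t;\,u\mapsto\Re\big(\e^{iu^Ty}/\varphi(u)\big)\big)\,\omega(t)\dd t,\qquad y\in\R^r .
\end{align*}

\begin{theorem}\label{main}
Let Assumption A hold. Then $J$ is positive definite, $\IF$ is bounded, and $\wh\vt_n\to\vt_0$ almost surely. Moreover, as $n\to\infty$,
\[
 \sqrt n\,(\wh\vt_n-\vt_0)=\frac1{\sqrt n}\sum_{k=0}^{n-r}\IF(\bY_k)+o_P(1)\ \stackrel{\DD}{\longrightarrow}\ \mathcal N(0,\Xi),
\]
where
\[
 \Xi=\sum_{|k|\le2p-2}\E\big[\IF(\bY_0)\,\IF(\bY_k)^T\big].
\]
\end{theorem}

\begin{remark}
No mixing rate is used, and we do not need $\wh\varphi_n$ itself to converge at rate $\sqrt n$. The estimating equation involves only differences of $\log|\wh\varphi_n|$ in the direction $b_{\vt_0}$, and the distant past of $L$ cancels from these differences. This is why the logarithmic moment suffices and why $\Xi$ is a finite sum.
\end{remark}

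\subsection{Robustness properties}

Following \citet{BFY}, we measure the distance between samples $y,z\in\R^n$ by
\[
 d_n(y,z)=\inf\big\{\epsilon>0:\ \#\{j:|y_j-z_j|\ge\epsilon\}\le\epsilon n\big\}.
\]
Replacing a fraction $\delta$ of the entries by arbitrary values moves a sample by at most $\delta$. We write $\wh\vt_n(z)$ for the estimator computed from $z$.

\begin{theorem}\label{robust}
Let Assumption A hold. There is a constant $C$ with the following properties.
\begin{enumerate}[(a)]
\item There are random variables $R_n$, with $R_n\to0$ almost surely and $R_n=O_P(n^{-1/2})$, such that for all $n\ge r$
\[
 \|\wh\vt_n(z)-\vt_0\|\le C\,d_n(z,\YY^n)+R_n\qquad\text{simultaneously for all }z\in\R^n .
\]
\item Let $(Y_k^\gamma)_{k\in\Z}$ be any stationary process with $\P(Y^\gamma_k\ne Y_k)\le\gamma$ for all $k$. Let $\varphi^\gamma$ be the characteristic function of $(Y_1^\gamma,\dots,Y_r^\gamma)$. Then $\|T(\varphi^\gamma)-\vt_0\|\le C\gamma$.
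\end{enumerate}
\end{theorem}

By (a), the estimator is asymptotically strongly resistant: almost surely, its oscillation over the $d_n$-ball of radius $\delta$ around $\YY^n$ is at most $2C\delta+o(1)$. By (b), the influence functional $\lim_{\gamma\to0}(T(\varphi^\gamma)-\vt_0)/\gamma$ of \citet{MY} is bounded by $C$ whenever it exists. The outliers may be additive or replacement outliers, isolated or in patches, and they may depend on $Y$.

\subsection{The scale parameter}

Fixing the variance of $L_1$ and freeing the leading coefficient of $c$ amounts to estimating the standard deviation of $L_1$ in our normalization. The next result, in the spirit of \citet{BS}, shows that this cannot be done robustly.

\begin{proposition}\label{noscale}
Fix $\vt_0$. Let $\wh\sigma_n$ be estimators such that $\wh\sigma_n(\YY^n)\to(\operatorname{Var}L_1)^{1/2}$ in probability whenever $L$ is centered and has finite moments of all orders. Let $L$ be a standard Brownian motion and $\delta>0$. Then there are random samples $\mathcal Z^n$ with
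\[
 \P\big(d_n(\mathcal Z^n,\YY^n)<\delta\ \text{ and }\ |\wh\sigma_n(\mathcal Z^n)-\wh\sigma_n(\YY^n)|>1/2\big)\to1 .
\]
\end{proposition}

Hence a resistant estimator of this parameter needs a restriction on the law of $L$, such as \eqref{fisher}. It is enough to know the law up to scale. Suppose that $\psi(x)=\psi^*(\sigma_0x)$, where $\psi^*$ is known and $\sigma_0$ is an interior point of a compact interval $\mathcal I\subset(0,\infty)$. Let $(\wh\vt_n,\wh\sigma_n)$ minimize
\begin{equation}\label{Lscale}
 \LL(\vt;\wh\varphi_n)+m(0;\wh\varphi_n)^2\int_0^1\Big[\pi_\vt(0,x;-\log|\wh\varphi_n|)-\int\psi^*(\sigma xy)\rho_{\vt,0}(y)\dd y\Big]^2\dd x
\end{equation}
over $\Theta\times\mathcal I$. The second summand is read as $0$ if $m(0;\wh\varphi_n)=0$.

\begin{theorem}\label{scale}
Let Assumption A hold. Then $(\wh\vt_n,\wh\sigma_n)$ is a strongly consistent estimator of $(\vt_0,\sigma_0)$. It is asymptotically linear with a bounded influence function and asymptotically normal at rate $\sqrt n$, and it satisfies the bounds of Theorem~\ref{robust}.
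\end{theorem}

\section{Conclusion}\label{s5}

The coefficients of an equidistantly sampled CARMA process can be estimated robustly and at rate $\sqrt n$ without any knowledge of the driving L\'evy process. The only moment condition is the one needed for stationarity. Of the parameters considered by \citet{FK}, only the scale needs further information on the noise.

We do not claim that the estimator is efficient, and we have not determined its breakdown point. The constant in Theorem~\ref{robust} depends on the law of $L$. The weights were chosen to make the proofs short, and the behavior in finite samples has not been studied. Finally, our method replaces the GM-estimator. It therefore does not settle the question of \citet{FK} about using that estimator in their simulation step.

\section{Proofs}\label{s6}

We abbreviate $f_{\vt_0},F_{\vt_0},b_{\vt_0},B_{\vt_0},v_{\vt_0}$ by $f_0,F_0,b_0,B_0,v_0$.

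\subsection{Proofs of Section~\ref{s2}}

\begin{proof}[Proof of Lemma~\ref{filter}]
We omit the index $\vt$. By (A.4) the exponential function is injective on the spectrum of $A$, so it has a holomorphic inverse near the spectrum of $\e^A$. Hence $A$ is a polynomial in $\e^A$, and taking real parts gives $\R[A]=\R[\e^A]$. The vector $e_p$ is cyclic for $A$, and $\bc$ is cyclic for $A^T$ because $a$ and $c$ are coprime. Therefore the matrix $O$ with rows $\bc^T\e^{Aj}$, $0\le j<p$, is invertible. We have $v(u)=O\e^{Au}e_p$, and $O\e^A=MO$ by the Cayley--Hamilton theorem. So (a) holds with $B=OAO^{-1}$.

Clearly $g(s)=0$ for $s>2p$. The Cayley--Hamilton theorem gives $g(s)=0$ for $s\le p$, and $g(s)=\phi_p\bc^T\e^{A(p-s)}e_p$ for $p<s<p+1$. The last expression is an entire function of $s$ which is not identically zero and tends to $0$ as $s\to-\infty$. This proves (b). For $s\le2p$ the last $p$ entries of $F(s)$ form the vector $v(2p-s)\ne0$, which gives (c) by compactness.
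\end{proof}

\subsection{Proofs of Section~\ref{s3}}

\begin{proof}[Proof of Lemma~\ref{regular}]
Let $\beta=\max_\Theta\|b_\vt\|$ and $\bar F=\sup_{\Theta\times[p,2p]}\|F_\vt(s)\|$. The function $\rho_{\vt,t}$ vanishes for $|x|>\bar F(1+\beta+\|t\|)$, and
\[
 \pi_\vt(t,x;k)=\int[\zeta(u-t-b_\vt)-\zeta(u-t)]\,k(xu)\dd u
\]
involves $k$ only on the ball of radius $|x|(1+\beta+\|t\|)$. This gives the first claim. In this formula the derivatives in $\vt$ fall on $\zeta$, so $\pi_\vt$ and $\nabla_\vt\pi_\vt$ are continuous and bounded by a constant times the supremum of $|k|$ on that ball. By Lemma~\ref{filter}(c), $\rho_{\vt,t}$ and $\nabla_\vt\rho_{\vt,t}$ are continuous in $(\vt,t,x)$, with $\int|\rho_{\vt,t}|\le2p$ and $\int\|\nabla_\vt\rho_{\vt,t}\|\le C(1+\|t\|)$. The remaining claims follow.
\end{proof}

We next rewrite the cross-relation. Call a function
\[
 \chi(x)=\frac{V'}2x^2+\chi^J(x),\qquad\chi^J(x)=\int(1-\cos xy)\,\lambda(\mathrm dy),
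\]
an \emph{exponent with measure $\lambda$} if $V'\in\R$ and $\lambda$ is a symmetric signed Radon measure on $\R\setminus\{0\}$ with $\int\log(1+y^2)\,|\lambda|(\mathrm dy)<\infty$. By (A.2), $\psi$ is an exponent. Since $F_\vt$ decays exponentially,
\begin{equation}\label{logbound}
 \int_\R\min(1,y^2\|F_\vt(s)\|^2)\dd s\le C\log(1+y^2).
\end{equation}
So for every exponent $\chi$ the integral
\[
 \kappa_{\vt,\chi}(u)=\int_\R\chi(u^TF_\vt(s))\dd s
\]
converges absolutely, is continuous in $u$, and is $O(1+\|u\|^2)$. By \eqref{kappa}, $\kappa=\kappa_{\vt_0,\psi}$.

For a bounded function $\rho$ with compact support put $(\psi\star\rho)(x)=\int\psi(xy)\rho(y)\dd y$. This is an exponent. Its measure is the image of $\nu\otimes\rho(y)\mathrm dy$ under multiplication, and it has no atoms.

If $\tau$ has density $\zeta$, then $\tau^TF$ has density $\|F\|^{-1}\zeta_1(\cdot/\|F\|)$. Together with Lemma~\ref{filter}(b) and Fubini's theorem, this gives
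\begin{align}
 \int\chi(x)\rho_{\vt,t}(x)\dd x&=S_\vt\kappa_{\vt,\chi}(t)\quad\text{for every exponent }\chi,\label{I1}\\
 \int\pi_\vt(t,x;\kappa)\rho(x)\dd x&=S_\vt\kappa_{\vt_0,\psi\star\rho}(t),\label{I2}\\
 \pi_\vt(t,\cdot\,;\kappa)&=\psi\star\rho_{\vt_0,t}\quad\text{if }b_\vt=b_0.\label{I3}
\end{align}
Here \eqref{I3} is \eqref{I1} at $\vt_0$ with $\chi=\psi(x\,\cdot)$. Put $\psi_\vt=\psi\star\rho_{\vt,0}$, and let $\lambda_\vt$ be its measure. By the symmetry of $\zeta$,
\[
 \psi_\vt(x)=\frac{Vx^2}2\int g_\vt(s)^2\dd s+\iint\wh\zeta(xyF_\vt(s))\,[1-\cos(xyg_\vt(s))]\dd s\,\nu(\mathrm dy),
\]
and the double integral is $\psi_\vt^J(x)$. Hence Lemma~\ref{filter}(b) shows that for $x\ne0$
\begin{equation}\label{pos}
 \psi_\vt(x)>0,\qquad\text{and}\qquad\psi_\vt^J(x)>0\ \text{ if }\nu\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ident}(a)]
By \eqref{I3}, both terms in \eqref{Delta} equal
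\[
 \iint\psi(xy)\rho_{\vt_0,t}(x)\rho_{\vt_0,0}(y)\dd x\dd y.\qedhere
\]
\end{proof}

In the proofs of (b) and (c), a dot denotes the derivative at $\vt_0$ in the direction $\dot\vt$. We shall use the implication
\begin{equation}\label{adot}
 \dot b=0\quad\Longrightarrow\quad\dot B=0\ \text{ and }\ \dot a=0 .
\end{equation}
To see it, note that $\dot b=0$ gives $\dot M=0$. The differential of the matrix exponential at $B_0$ has the eigenvalues $(\e^{z}-\e^{z'})/(z-z')$, read as $\e^z$ if $z=z'$, where $z,z'$ run through the zeros of $a_{\vt_0}$. By (A.4) it is invertible, so $\dot B=0$. Finally, $a_\vt$ is the characteristic polynomial of $B_\vt$.

\begin{proof}[Proof of Theorem~\ref{ident}(b),(c) for $\nu=0$]
Let $\gamma_\vt(u)=\int f_\vt(s)f_\vt(s+|u|)\dd s$ and $\Gamma_\vt=\int F_\vt F_\vt^T\dd s=(\gamma_\vt(i-j))_{i,j\le r}$, with $\gamma_0,\Gamma_0$ at $\vt_0$. Then $\kappa(u)=Vu^T\Gamma_0u/2$ with $V>0$, and \eqref{I1} gives
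\begin{equation}\label{gauss}
 \Delta_\vt(t;\kappa)=V\,t^T\big[(b_\vt^T\Gamma_\vt b_\vt)\,\Gamma_0b_\vt-(b_\vt^T\Gamma_0b_\vt)\,\Gamma_\vt b_\vt\big].
\end{equation}
Here $b_\vt^T\Gamma_\vt b_\vt=\int g_\vt^2>0$. The first $p$ entries of $\Gamma_\vt b_\vt=\int F_\vt g_\vt$ vanish for every $\vt$, by Lemma~\ref{filter}(b). So the first $p$ entries of the bracket in \eqref{gauss} are those of $(b_\vt^T\Gamma_\vt b_\vt)\Gamma_0(b_\vt-b_0)$.

\smallskip\noindent\textbf{Step 1. The autoregressive part.}
Write $a,c,A$ for the quantities at $\vt_0$. On $[0,\infty)$ we have $a(D)\gamma_0=0$, so the Laplace transform of this restriction is $\xi/a$ with $\deg\xi<p$. The two-sided Laplace transform of $\gamma_0$ is $c(z)c(-z)/(a(z)a(-z))$, whence
\[
 \xi(z)a(-z)+\xi(-z)a(z)=c(z)c(-z).
\]
By (A.3) and (A.5) the right side does not vanish at the zeros of $a$, so $\xi$ and $a$ are coprime. Thus $\gamma_0(u)=\boldsymbol\xi^T\e^{Au}e_p$ for $u\ge0$, with $\boldsymbol\xi$ cyclic for $A^T$. Since $\R[A]=\R[\e^A]$, the Hankel matrix $(\gamma_0(i+j))_{0\le i,j<p}$ is a product of two invertible matrices.

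The vectors $b_\vt-b_0$ and $\dot b$ are supported on the coordinates $p,\dots,2p-1$. The first $p$ rows of $\Gamma_0$ act on these coordinates as that Hankel matrix, with its rows reversed. In (b) we obtain $b_\vt=b_0$, and then $a_\vt=a$ by (A.5). In (c) we obtain $\dot b=0$, and then $\dot a=0$ by \eqref{adot}.

\smallskip\noindent\textbf{Step 2. The moving average part.}
Now \eqref{gauss} gives $(\Gamma_\vt-\alpha\Gamma_0)b_0=0$ in (b), and $(\dot\Gamma-\alpha\Gamma_0)b_0=0$ in (c), for some $\alpha\in\R$. Let $d=\gamma_\vt-\alpha\gamma_0$ or $d=\dot\gamma-\alpha\gamma_0$, respectively. This function is even and satisfies $a(D)d=0$ on $[0,\infty)$. The identity
\[
 d(k)-\sum_{j=1}^p\phi_jd(k-j)=0
\]
holds for integers $k\ge p$ by the Cayley--Hamilton theorem, and for $0\le k<p$ by the equation just obtained. Apply the time-reversed filter to the left side. The resulting sequence is even and vanishes for $k\ge0$, hence for all $k$. As $1-\sum_j\phi_jz^j$ has no zero on the unit circle, the summable sequence $(d(k))_{k\in\Z}$ is zero. Since $e_p$ is cyclic for $\e^A$, the function $d$ is zero.

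In (b) this means $c_\vt(z)c_\vt(-z)=\alpha c(z)c(-z)$, and (A.5) gives $c_\vt=c$. In (c) it means
\[
 \dot c(z)c(-z)+c(z)\dot c(-z)=\alpha c(z)c(-z).
\]
Since $c(z)$ and $c(-z)$ are coprime, $c$ divides $\dot c$. As $\deg\dot c<q$, we get $\dot c=0$.
\end{proof}

For $\nu\ne0$ we pass to L\'evy measures. Let $\chi$ be an exponent with measure $\lambda$. Define signed Radon measures on $\R^r\setminus\{0\}$ and $\R^p\setminus\{0\}$ by
\[
 \Pi_{\vt,\lambda}(\Phi)=\int_\R\!\int\Phi(xF_\vt(s))\,\lambda(\mathrm dx)\dd s,\qquad
 \Lambda_{\vt,\lambda}(\Phi)=\int_0^1\!\int\Phi(xv_\vt(u))\,\lambda(\mathrm dx)\dd u .
\]
Let $\eta$ be a Schwartz function with $\wh\eta\in C_c^\infty(\R^r\setminus\{0\})$. Then $\eta$ integrates polynomials to zero, so $\int\eta\,\kappa_{\vt,\chi}=-\Pi_{\vt,\lambda}(\wh\eta)$. Consequently, for $\vt,\vt'\in\Theta$,
\begin{equation}\label{fourier}
 \int\eta(t)\,S_{\vt'}\kappa_{\vt,\chi}(t)\dd t=-\Pi_{\vt,\lambda}(\Phi),\qquad
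 \Phi(y)=\wh\eta(y)\,\wh\zeta(y)\,(\e^{ib_{\vt'}^Ty}-1).
\end{equation}
Because $\wh\zeta>0$, every $\Phi\in C_c^\infty(\{y:b_{\vt'}^Ty\notin2\pi\Z\})$ arises in this way, with $\wh\eta$ having the same support as $\Phi$.

\begin{lemma}\label{ARpart}
Let $\nu\ne0$. The hypothesis of Theorem~\ref{ident}(b) implies $b_\vt=b_0$, and that of Theorem~\ref{ident}(c) implies $\dot b=0$.
\end{lemma}

\begin{proof}
We first show the following claim. Let $d\in\R^r$ be such that $d^TF_0$ does not vanish identically on $(-\infty,1)$. Then, for every $\vt\in\Theta$, the measure $\Pi_{\vt_0,\lambda_\vt}$ does not vanish on
\[
 U_d=\{y:\ y_1\ne0,\ d^Ty\notin2\pi\Z\}.
\]
On $(-\infty,1)$ the functions $f_0(1-s)$ and $d^TF_0(s)$ are analytic, not identically zero, and tend to $0$ at $-\infty$. So for each $x\ne0$ we have $xF_0(s)\in U_d$ for almost all $s<1$, and for no $s>1$. By \eqref{pos},
\[
 \int_{U_d}(1-\cos y_1)\,\Pi_{\vt_0,\lambda_\vt}(\mathrm dy)=\int_0^\infty\psi_\vt^J(f_0(u))\dd u>0,
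\]
which proves the claim. It applies to $d=b_\vt$ if $b_\vt\ne b_0$, and to $d=\dot b$ if $\dot b\ne0$. Indeed, in both cases $d^TF_0(s)=\delta^Tv_0(p-s)$ for $s<1$, with some $\delta\ne0$, and $v_0$ is cyclic.

The function $\rho_{\vt,t}$ does not depend on $t_1$, since the first entry of $F_\vt(s)$ vanishes for $s>1$. So the second term in \eqref{Delta} does not depend on $t_1$. By \eqref{I2} the first term is $S_\vt\kappa_{\vt_0,\psi_\vt}(t)$. If $\wh\eta$ is supported in $\{y_1\ne0\}$, then $\eta$ integrates to zero every polynomially bounded function that does not depend on $t_1$. Under the hypothesis of (b), \eqref{fourier} therefore shows that $\Pi_{\vt_0,\lambda_\vt}$ vanishes on $U_{b_\vt}$. Hence $b_\vt=b_0$.

For (c), differentiate \eqref{Delta} by the product rule. By \eqref{I3}, $\pi_{\vt_0}(t,x;\kappa)$ does not depend on $t_1$. So the only term that can depend on $t_1$ is
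\[
 \int\dot\pi(t,x;\kappa)\rho_{\vt_0,0}(x)\dd x=\dot S\kappa_{\vt_0,\psi_{\vt_0}}(t).
\]
Formula \eqref{fourier} holds for $\dot S$ with the factor $\e^{ib_{\vt'}^Ty}-1$ replaced by $i\dot b^Ty\,\e^{ib_0^Ty}$. Thus $\Pi_{\vt_0,\lambda_{\vt_0}}$ vanishes on $\{y_1\ne0,\ \dot b^Ty\ne0\}$, a set which contains $U_{\dot b}$. Hence $\dot b=0$.
\end{proof}

If $p=1$, Lemma~\ref{ARpart} and \eqref{adot} complete the proof of Theorem~\ref{ident}. So let $p\ge2$ and $\nu\ne0$. From now on only parameters with $b_\vt=b_0$ occur. They share the matrix $M=M_{\vt_0}$. By \eqref{I1}--\eqref{I3},
\begin{equation}\label{twoterms}
 \Delta_\vt(\cdot\,;\kappa)=S_{\vt_0}\big[\kappa_{\vt_0,\psi_\vt}-\kappa_{\vt,\psi_{\vt_0}}\big].
\end{equation}
Put $H=\{y:b_0^Ty\in2\pi\Z\}$ and $U=\{y:y_{p+1}\ne0\}\setminus H$. Define the injective linear map $\iota:\R^p\to\R^r$ by
\[
 \iota w=\big(0,\dots,0,\ w_1,\dots,w_p,\ (Mw)_p,\dots,(M^{p-1}w)_p\big)^T .
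\]
Then $F_\vt(p+1-u)=\iota v_\vt(u)$ for $0<u<1$. Let $x\ne0$. By Lemma~\ref{filter}(b), $xF_\vt(s)\in U$ holds for almost all $s\in(p,p+1)$, and for no $s\notin(p,p+1]$. Therefore
\begin{equation}\label{piece}
 \Lambda_{\vt,\lambda}\text{ is concentrated on }\iota^{-1}U,\text{ and its image under }\iota\text{ is }\Pi_{\vt,\lambda}|_U .
\end{equation}
For a $p\times p$ matrix $Z$ write $\DD_Z\Phi(w)=\nabla\Phi(w)Zw$. The operators $\DD_Z$ and $\DD_{Z'}$ commute if $Z$ and $Z'$ do. Applying $\DD_Z$ to recover the driving measure from a stationary L\'evy measure is a standard device for operator-selfdecomposable laws \citep{SY}.

\begin{proof}[Proof of Theorem~\ref{ident}(b) for $\nu\ne0$, $p\ge2$]
Write $B=B_\vt$, $v=v_\vt$, $\lambda_1=\lambda_\vt$ and $\lambda_2=\lambda_{\vt_0}$. By \eqref{pos}, $\lambda_1\ne0$. From \eqref{twoterms}, \eqref{fourier} and \eqref{piece} we get $\Lambda_{\vt_0,\lambda_1}=\Lambda_{\vt,\lambda_2}$.

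Let $\Phi\in C_c^\infty(\R^p\setminus\{0\})$. Apply the last identity to $\Phi(M^j\cdot)$ and sum over $j\ge0$. Since $\e^{B_0}=\e^B=M$,
\[
 \int_0^\infty\!\!\int\Phi(x\e^{B_0u}v_0)\,\lambda_1(\mathrm dx)\dd u=\int_0^\infty\!\!\int\Phi(x\e^{Bu}v)\,\lambda_2(\mathrm dx)\dd u .
\]
Both sides converge absolutely, as in \eqref{logbound}. The matrices $B$ and $B_0$ lie in $\R[M]$, so they commute. Replace $\Phi$ by $\DD_{B_0}\DD_B\Phi=\DD_B\DD_{B_0}\Phi$ and integrate in $u$. This gives
\begin{equation}\label{dipole}
 \int\DD_B\Phi(xv_0)\,\lambda_1(\mathrm dx)=\int\DD_{B_0}\Phi(xv)\,\lambda_2(\mathrm dx).
\end{equation}
Neither $B$ nor $B_0$ is a multiple of $I$, because each generates the $p$-dimensional algebra $\R[M]$. Since $v_0$ is cyclic, neither $Bv_0$ nor $B_0v_0$ lies in $\R v_0$.

Take $\Phi=\ell\,\Phi_0$, where $\ell$ is a linear form with $\ell(v_0)=0$ and $\Phi_0\in C_c^\infty(\R^p\setminus\{0\})$. The left side of \eqref{dipole} becomes $\ell(Bv_0)\int x\Phi_0(xv_0)\lambda_1(\mathrm dx)$. If $v\notin\R v_0$, we can choose $\ell(Bv_0)=1$ and let $\Phi_0$ vanish near $\R v$, with an arbitrary restriction to $\R v_0$. This gives $\lambda_1=0$, a contradiction. Hence $v=\mu v_0$ with $\mu\ne0$.

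Let $\wt\lambda_2$ be the image of $\lambda_2$ under $x\mapsto\mu x$. The same test functions now give
\[
 \ell(Bv_0)\,\lambda_1=\ell(B_0v_0)\,\wt\lambda_2\qquad\text{for all }\ell\text{ with }\ell(v_0)=0 .
\]
Choosing $\ell(B_0v_0)=1$ shows that $\wt\lambda_2=\alpha_1\lambda_1$ for some $\alpha_1\in\R$. It follows that $Bv_0-\alpha_1B_0v_0\in\R v_0$, and by cyclicity $B=\alpha_1B_0+\alpha_0I$ for some $\alpha_0\in\R$. Inserting this in \eqref{dipole} leaves
\[
 \alpha_0\int x\,\frac{\mathrm d}{\mathrm dx}\big[\Phi(xv_0)\big]\,\lambda_1(\mathrm dx)=0\qquad\text{for all }\Phi .
\]
If $\alpha_0\ne0$, then $\lambda_1$ is a non-zero multiple of $\mathrm dx/|x|$, which violates the integrability condition on exponents. So $B=\alpha_1B_0$. Both matrices have the trace $\log\det M<0$, hence $B=B_0$. Thus $f_\vt=\mu f_0$, that is, $c_\vt/a_\vt=\mu\,c_{\vt_0}/a_{\vt_0}$. The polynomials are monic and the fractions are reduced, so $\vt=\vt_0$.
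\end{proof}

\begin{proof}[Proof of Theorem~\ref{ident}(c) for $\nu\ne0$, $p\ge2$]
By Lemma~\ref{ARpart} and \eqref{adot}, $\dot a=0$ and $\dot B=0$. So $b_\vt=b_0$ along the line $\vt=\vt_0+\epsilon\dot\vt$, and \eqref{twoterms} applies. Let $\lambda_2=\lambda_{\vt_0}$, and let $\lambda_3$ be the measure of $\psi\star\dot\rho$, where $\dot\rho$ is the derivative of $\rho_{\vt,0}$.

Integrate \eqref{twoterms} against $\eta$, use \eqref{fourier}, and differentiate at $\epsilon=0$. On the left side, differentiation under the integral is justified by Lemma~\ref{regular}. On the right side, the first term is linear in $\rho_{\vt,0}$. In the second term only $s\in(p,2p]$ contributes, and $x$ ranges over a compact subset of $\R\setminus\{0\}$ by Lemma~\ref{filter}(c). We obtain, for all $\Phi\in C_c^\infty(\R^r\setminus H)$,
\begin{equation}\label{tangent}
 \int_p^{2p}\!\!\int x\nabla\Phi(xF_0(s))\dot F(s)\,\lambda_2(\mathrm dx)\dd s=\int_p^{2p}\!\!\int\Phi(xF_0(s))\,\lambda_3(\mathrm dx)\dd s .
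\end{equation}
Let $E\in\R[B_0]$ be the matrix with $\dot v=Ev_0$. Then $\dot v(u)=Ev_0(u)$ for all $u\ge0$.

\smallskip\noindent\textbf{Step 1. $E$ is a linear combination of $I$ and $B_0$.}
Every test function on $\iota^{-1}U$ is of the form $\Phi\circ\iota$ with $\Phi\in C_c^\infty(U)$. So \eqref{tangent} gives
\begin{equation}\label{tangent2}
 \Lambda_{\vt_0,\lambda_2}(\DD_E\Phi)=\Lambda_{\vt_0,\lambda_3}(\Phi),\qquad\Phi\in C_c^\infty(\iota^{-1}U).
\end{equation}
Both measures are carried by the cone $\mathcal C=\{xv_0(u):x\ne0,\ 0\le u\le1\}$, which is closed in $\R^p\setminus\{0\}$. Suppose that there is a linear form $\ell$ on $\R[B_0]$ with $\ell(I)=\ell(B_0)=0$ and $\ell(E)=1$.

Fix $w\in\mathcal C\cap\iota^{-1}U$. This vector is cyclic, so $Z\mapsto\e^Zw$ maps a neighborhood of $0$ in $\R[B_0]$ diffeomorphically onto a neighborhood of $w$. There define $h(\e^Zw)=\ell(Z)$. Then $\DD_Eh=1$.

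Moreover, $h$ vanishes on $\mathcal C$ near $w$. Otherwise there would be points $x_jv_0(u_j)\to w$ at which $h\ne0$. Along a subsequence $(x_j,u_j)\to(x,u)$ with $xv_0(u)=w$. For large $j$,
\[
 x_jv_0(u_j)=\exp\big(\log(x_j/x)I+(u_j-u)B_0\big)w ,
\]
and $h$ vanishes at this point, a contradiction.

Now insert $\Phi=h\Phi_0$ in \eqref{tangent2}, with $\Phi_0$ supported near $w$. This gives $\Lambda_{\vt_0,\lambda_2}(\Phi_0)=0$. As $w$ was arbitrary, \eqref{piece} shows that $\Lambda_{\vt_0,\lambda_2}=0$. But the integral of the function $1-\cos w_1$ with respect to this measure is $\int_0^1\psi^J_{\vt_0}(f_0(u))\dd u>0$. This contradiction proves that $E=\alpha_0I+\alpha_1B_0$ with $\alpha_0,\alpha_1\in\R$.

\smallskip\noindent\textbf{Step 2. The case $q<p-1$.}
By Step~1, $\dot f=\alpha_0f_0+\alpha_1f_0'$ on $(0,\infty)$. Taking Laplace transforms gives
\begin{equation}\label{cdot}
 \dot c(z)=\alpha_0c_{\vt_0}(z)+\alpha_1\big(zc_{\vt_0}(z)-f_0(0)a_{\vt_0}(z)\big).
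\end{equation}
If $q<p-1$, then $f_0(0)=0$. Since $\deg\dot c<q$, we get $\alpha_1=\alpha_0=0$ and $\dot c=0$.

\smallskip\noindent\textbf{Step 3. The case $q=p-1$.}
Now $f_0(0)=1$. By \eqref{cdot} and $\deg\dot c<q$, it suffices to show that $\alpha_1=0$. Between consecutive integers, $\dot F=\alpha_0F_0-\alpha_1F_0'$. So \eqref{tangent} becomes
\begin{multline}\label{endpoints}
 \alpha_1\sum_{k=p+1}^{2p}\int\big[\Phi(xF_0(k))-\Phi\big(xF_0((k-1)+)\big)\big]\lambda_2(\mathrm dx)\\
 =\alpha_0\,\Pi_{\vt_0,\lambda_2}\big(\nabla\Phi(y)y\big)-\Pi_{\vt_0,\lambda_3}(\Phi).
\end{multline}
Let $y^*=F_0(2p)$. Replace $\Phi$ by $\Phi\Upsilon^j$, where $\Upsilon(y)=(y^Ty^*)^2/(\|y\|\|y^*\|)^2$, and let $j\to\infty$. The function $\Upsilon$ is homogeneous of degree zero, so $\nabla(\Phi\Upsilon^j)(y)y=\Upsilon(y)^j\nabla\Phi(y)y$. Also, $\Upsilon^j$ converges boundedly to the indicator function of the line $\R y^*$.

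For $s\le2p$ the last $p$ entries of $F_0(s)$ are $v_0(2p-s)$. This vector lies in $\R v_0$ for only finitely many $s\in[p,2p]$, by analyticity and because $p\ge2$. So the right side of \eqref{endpoints} tends to $0$.

On the left side, the last $p$ entries of $F_0(k)$ and of $F_0((k-1)+)$ are $M^{2p-k}v_0$ and $M^{2p-k+1}v_0$. The vectors $v_0,\dots,M^{p-1}v_0$ are linearly independent. So only $F_0(2p)$ and possibly $F_0(p+)$ lie on $\R y^*$. If $F_0(p+)=\mu y^*$, then $M^pv_0=\mu v_0$, and hence $|\mu|<1$. If $F_0(p+)\notin\R y^*$, put $\mu=0$. In both cases the limit reads
\[
 \alpha_1\int\big[\Phi(xy^*)-\Phi(\mu xy^*)\big]\,\lambda_2(\mathrm dx)=0 .
\]
Since $b_0^Ty^*=1$, the function $x\mapsto\Phi(xy^*)$ is an arbitrary test function on $\R\setminus2\pi\Z$. Recall that $\lambda_2$ has no atoms. If $\alpha_1\ne0$, then $\lambda_2$ equals its image under $x\mapsto\mu x$ on $\R\setminus\{0\}$. Then $\psi^J_{\vt_0}(x)=\psi^J_{\vt_0}(\mu^jx)\to0$ as $j\to\infty$, which contradicts \eqref{pos}. Hence $\alpha_1=0$.
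\end{proof}

\subsection{Proofs of Section~\ref{s4}}

Let $\|\cdot\|_\omega$ be the norm of $L^2(\omega(t)\mathrm dt)$, and put $\|k\|_*=\sup_u|k(u)|/(1+\|u\|)$. Since $\kappa(u)\le C(1+\|u\|^2)$,
\begin{equation}\label{m0}
 1/m_0(t)\le\e^{C(1+\|t\|^2)} .
\end{equation}
Any power of the right side is integrable against $\omega$. Written out, \eqref{Delta} at $\vt_0$ is
\begin{multline*}
 \Delta_{\vt_0}(t;k)=\iint\zeta(\tau)\Big\{\rho_{\vt_0,0}(x)\big[k(x(t+\tau+b_0))-k(x(t+\tau))\big]\\
 -\rho_{\vt_0,t}(x)\big[k(x(\tau+b_0))-k(x\tau)\big]\Big\}\dd x\dd\tau .
\end{multline*}
Let $\bar\Delta(t;k)$ be the same integral with the braces replaced by the sum of the moduli of the two products; here $k$ may be complex. Thus $\bar\Delta(t;k)$ is the integral of $|k(u')-k(u)|$ against a measure of mass at most $4p$ on the pairs
\begin{equation}\label{pairs}
 u,u'\in\mathbb B_t\qquad\text{with}\qquad u'-u\in\R b_0 .
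\end{equation}
The seminorm $N(k)=\|\bar\Delta(\cdot\,;k/\varphi)\|_\omega$ satisfies $N(\varphi)=0$, and $N(k)\le C\|k\|_*$ by \eqref{m0}.

Let $\wt\varphi$ be a characteristic function with $m(t;\wt\varphi)>0$, and put $W=\wt\varphi/\varphi$. By Theorem~\ref{ident}(a),
\[
 D_{\vt_0}(t;\wt\varphi)=-m(t;\wt\varphi)\,\Delta_{\vt_0}(t;\log|W|).
\]
On $\mathbb B_t$ we have $|W|\ge m(t;\wt\varphi)$. The mean value theorem for the logarithm therefore gives
\begin{equation}\label{DN}
 |D_{\vt_0}(t;\wt\varphi)|\le\bar\Delta(t;W).
\end{equation}
This bound is trivially true when $m(t;\wt\varphi)=0$.

\begin{lemma}\label{stable}
There are $\epsilon_0>0$ and $C$ such that $\|T(\wt\varphi)-\vt_0\|\le CN(\wt\varphi)$ whenever $\|\wt\varphi-\varphi\|_*\le\epsilon_0$. Consequently, $\|T(\wt\varphi)-\vt_0\|\le C\|\wt\varphi-\varphi\|_*$ for every characteristic function $\wt\varphi$.
\end{lemma}

\begin{proof}
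Let $\|\cdot\|_{(j)}$ be the norm of $L^2(\omega(t)\mathrm dt)$ on $\{\|t\|\le j\}$. The null spaces of the matrices $\int_{\|t\|\le j}GG^T\omega$ decrease in $j$. By Theorem~\ref{ident}(c) and the continuity of $G$, their intersection is $\{0\}$. So these matrices are positive definite for large $j$. Hence there are $j$ and $\alpha>0$ with
\begin{equation}\label{lower}
 \|\Delta_\vt(\cdot\,;\kappa)\|_{(j)}\ge\alpha\|\vt-\vt_0\|
\end{equation}
for $\vt$ in an open ball around $\vt_0$. By Theorem~\ref{ident}(b), the relatively open sets $\{\vt\in\Theta:\|\Delta_\vt(\cdot\,;\kappa)\|_{(j)}>0\}$, $j\ge1$, cover the compact remainder of $\Theta$. After increasing $j$ and decreasing $\alpha$, \eqref{lower} holds on all of $\Theta$.

Let $\wt\kappa=-\log|\wt\varphi|$. If $\epsilon_0$ is small, then for $\|t\|\le j$ we have $m(t;\wt\varphi)\ge\alpha'$ with a constant $\alpha'>0$, and $\sup_{\mathbb B_t}|\wt\kappa-\kappa|\le C\epsilon_0$. By linearity,
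\[
 \Delta_\vt(t;\wt\kappa)-\Delta_{\vt_0}(t;\wt\kappa)=\Delta_\vt(t;\kappa)+\big[\Delta_\vt(t;\wt\kappa-\kappa)-\Delta_{\vt_0}(t;\wt\kappa-\kappa)\big].
\]
By Lemma~\ref{regular} the bracket is at most $C\epsilon_0\|\vt-\vt_0\|$ in modulus. Here we use the gradient bound near $\vt_0$ and the bound on $\Delta_\vt$ elsewhere. So for small $\epsilon_0$ and $\vt=T(\wt\varphi)$,
\[
 \tfrac12\alpha\alpha'\|\vt-\vt_0\|\le\|D_\vt(\cdot\,;\wt\varphi)-D_{\vt_0}(\cdot\,;\wt\varphi)\|_\omega\le2\|D_{\vt_0}(\cdot\,;\wt\varphi)\|_\omega\le2N(\wt\varphi),
\]
by minimality and \eqref{DN}. The last claim follows because $N(\wt\varphi)=N(\wt\varphi-\varphi)$ and $\Theta$ is bounded.
\end{proof}

Let $\FF_l$ be the $\sigma$-field generated by the increments of $L$ up to time $l$, and put $W_n=\wh\varphi_n/\varphi$.

\begin{lemma}\label{mart}
We have $\|\wh\varphi_n-\varphi\|_*\to0$ almost surely. For $u,u'$ as in \eqref{pairs}, the variables
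\[
 \xi_k=\e^{iu'^T\bY_k}/\varphi(u')-\e^{iu^T\bY_k}/\varphi(u)
\]
satisfy $\E[\xi_k\,|\,\FF_{k+p}]=0$. Moreover, $\E\,\bar\Delta(t;W_n)^2\le C/(n\,m_0(t)^2)$.
\end{lemma}

\begin{proof}
The sequence $(\bY_k)$ is a shift-equivariant function of the i.i.d.\ increment processes of $L$ over unit intervals, so it is ergodic. Its empirical distributions therefore converge weakly almost surely, and their characteristic functions converge locally uniformly. This gives the first claim.

For the second claim let $k=0$. By Lemma~\ref{filter}(b), $u'^TF_0(s)=u^TF_0(s)$ for $s\le p$. So $u^T\bY_0=P+Q$ and $u'^T\bY_0=P+Q'$, with the same $\FF_p$-measurable variable $P$ and with $Q,Q'$ independent of $\FF_p$. Both terms of $\xi_0$ then have the conditional expectation $\e^{iP}/\E\e^{iP}$.

Since $\xi_k$ is $\FF_{k+r}$-measurable, $\xi_k$ and $\xi_l$ are uncorrelated for $|k-l|\ge r-p=2p-1$. Also $|\xi_k|\le2/m_0(t)$. Hence $\E|W_n(u')-W_n(u)|^2\le C/(n\,m_0(t)^2)$, and Minkowski's inequality gives the last claim.
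\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The matrix $J$ is finite by \eqref{Dbound}. It is positive definite by Theorem~\ref{ident}(c), since $m_0>0$ and $G$ is continuous. The integrand in the definition of $\IF$ is bounded by $C(1+\|t\|)\omega(t)$, uniformly in $y$. Strong consistency follows from Lemmas~\ref{stable} and~\ref{mart}.

\smallskip\noindent\textbf{Step 1. Linearization at $\vt_0$.}
We claim that
\begin{equation}\label{lin}
 \big|D_{\vt_0}(t;\wh\varphi_n)+m_0(t)\Delta_{\vt_0}(t;\Re W_n)\big|\le\epsilon_n(t)\,\bar\Delta(t;W_n),
\end{equation}
where $0\le\epsilon_n(t)\le2$ and $\epsilon_n\to0$ locally uniformly, almost surely. The bound $2$ follows from \eqref{DN}. For the convergence, note that $m(\cdot\,;\wh\varphi_n)\to m_0$ and $W_n\to1$ locally uniformly. For complex $w,w'$ with $|w-1|,|w'-1|\le\epsilon\le1/2$ we have
\[
 \big|\log|w'|-\log|w|-\Re(w'-w)\big|\le2\epsilon|w'-w| ,
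\]
and this proves the claim.

By Lemma~\ref{mart} and \eqref{m0}, $n\,\E\|\bar\Delta(\cdot\,;W_n)\|_\omega^2$ is bounded. The contribution of $\{\|t\|>j\}$ to this expectation tends to $0$ as $j\to\infty$, uniformly in $n$. Splitting the integral at $\|t\|=j$ in \eqref{lin} yields
\begin{equation}\label{lin2}
 D_{\vt_0}(\cdot\,;\wh\varphi_n)=-m_0\,\Delta_{\vt_0}(\cdot\,;\Re W_n)+o_P(n^{-1/2})=O_P(n^{-1/2})\quad\text{in }L^2(\omega(t)\mathrm dt).
\end{equation}

\smallskip\noindent\textbf{Step 2. The first order condition.}
Almost surely, $\wh\vt_n$ eventually lies in an open ball around $\vt_0$ contained in $\Theta$. By \eqref{Dbound} we may differentiate $\LL$ under the integral, which gives
\[
 0=\int G_n(t)\big[D_{\vt_0}(t;\wh\varphi_n)+\wt G_n(t)^T(\wh\vt_n-\vt_0)\big]\omega(t)\dd t .
\]
Here $G_n(t)^T=\nabla_\vt D_{\wh\vt_n}(t;\wh\varphi_n)$, and $\wt G_n(t)^T$ is the average of $\nabla_\vt D_\vt(t;\wh\varphi_n)$ over the segment from $\vt_0$ to $\wh\vt_n$. By Lemma~\ref{regular}, $G_n$ and $\wt G_n$ converge pointwise to $m_0G$, almost surely. By \eqref{Dbound} they also converge in $L^2(\omega(t)\mathrm dt)$. So $\int G_n\wt G_n^T\omega\to J$, and \eqref{lin2} gives
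\[
 \wh\vt_n-\vt_0=J^{-1}\!\int m_0^2\,G\,\Delta_{\vt_0}(\cdot\,;\Re W_n)\,\omega+o_P(n^{-1/2})=\frac1{n-r+1}\sum_{k=0}^{n-r}\IF(\bY_k)+o_P(n^{-1/2}).
\]

\smallskip\noindent\textbf{Step 3. The central limit theorem.}
By Lemma~\ref{mart} and Fubini's theorem, $\E[\IF(\bY_k)\,|\,\FF_{k+p}]=0$. Put
\[
 X_l=\sum_{j=p+1}^r\big(\E[\IF(\bY_{l-j})\,|\,\FF_l]-\E[\IF(\bY_{l-j})\,|\,\FF_{l-1}]\big).
\]
This is a bounded, stationary and ergodic sequence of martingale differences. The difference $\sum_{k=0}^{n-r}\IF(\bY_k)-\sum_{l=1}^nX_l$ is bounded uniformly in $n$. For square integrable, stationary and ergodic martingale differences, $n^{-1/2}\sum_{l\le n}X_l$ converges in distribution to $\mathcal N(0,\E X_1X_1^T)$; see \citet{Bi} and use the Cram\'er--Wold device. Finally, $\E X_1X_1^T$ is the limit of the covariance matrices of $n^{-1/2}\sum_k\IF(\bY_k)$. The autocovariances of $\IF(\bY_k)$ vanish from lag $2p-1$ on, so this limit is $\Xi$.
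\end{proof}

\begin{proof}[Proof of Theorem~\ref{robust}]
(a) Let $\delta>d_n(z,\YY^n)$, and let $\wh\varphi_z$ be the empirical characteristic function computed from $z$. At most $r\delta n$ blocks contain an entry that was moved by $\delta$ or more. Hence
\[
 |\wh\varphi_z(u)-\wh\varphi_n(u)|\le\frac{2r\delta n}{n-r+1}+\sqrt r\,\delta\|u\| ,
\]
and so $\|\wh\varphi_z-\wh\varphi_n\|_*\le C\,d_n(z,\YY^n)$. Suppose that this bound and $\|\wh\varphi_n-\varphi\|_*$ are both at most $\epsilon_0/2$. Then Lemma~\ref{stable} gives
\[
 \|\wh\vt_n(z)-\vt_0\|\le CN(\wh\varphi_z)\le CN(\wh\varphi_n)+C\,d_n(z,\YY^n).
\]
In all other cases we bound the error by $\operatorname{diam}\Theta$. After enlarging $C$, the claim holds with
\[
 R_n=CN(\wh\varphi_n)+\operatorname{diam}\Theta\cdot\mathbf 1\{\|\wh\varphi_n-\varphi\|_*>\epsilon_0/2\}.
\]
By Lemma~\ref{mart} and \eqref{m0}, $R_n\to0$ almost surely and $R_n=O_P(n^{-1/2})$.

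(b) We have $|\varphi^\gamma-\varphi|\le2r\gamma$, so Lemma~\ref{stable} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{noscale}]
Let $L^\epsilon$ be a compound Poisson process, independent of $L$, with intensity $\epsilon$ and symmetric jumps $\pm\sqrt{3/\epsilon}$. Then $L+L^\epsilon$ is centered, has finite moments of all orders, and has variance $4$ at time $1$. It drives the CARMA process $Y+Z$, where $Z_t=\int f_0(t-s)\dd L^\epsilon_s$. Since $x\mapsto\min(1,|x|)$ is subadditive,
\[
 \E\min(1,|Z_0|)\le\epsilon\int_0^\infty\min\big(1,\sqrt{3/\epsilon}\,|f_0(u)|\big)\dd u=O(\epsilon\log(1/\epsilon)),\qquad\epsilon\to0 .
\]
Fix $\epsilon$ with $\P(|Z_0|\ge\delta/2)<\delta/2$, and let $\mathcal Z^n=(Y_k+Z_k)_{1\le k\le n}$. By the ergodic theorem, almost surely $d_n(\mathcal Z^n,\YY^n)<\delta$ for all large $n$. By assumption, $\wh\sigma_n(\mathcal Z^n)\to2$ and $\wh\sigma_n(\YY^n)\to1$ in probability.
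\end{proof}

\begin{proof}[Proof of Theorem~\ref{scale}]
Extend the index set $\R^r$ of the estimating function by the interval $(0,1)$. On this interval use Lebesgue measure, the weight $m(0;\wt\varphi)$, the ball $\mathbb B_0$, and the components
\[
 \Delta^{\mathrm{sc}}_{\vt,\sigma}(x;k)=\pi_\vt(0,x;k)-\frac1\sigma\int\psi^*(xy)\rho_{\vt,0}(y/\sigma)\dd y .
\]
Then \eqref{Lscale} is the squared norm of the extended estimating function. The part $\pi_\vt(0,x;k)$ is linear in $k$ and has the properties in Lemma~\ref{regular}. At $\vt_0$ it is an average of differences over pairs \eqref{pairs}. The other part does not depend on $k$, and it is continuously differentiable in $(\vt,\sigma)$, with bounds that are uniform in $x$. Therefore the proofs of Lemmas~\ref{stable} and~\ref{mart} and of Theorems~\ref{main} and~\ref{robust} apply, with the linear part used wherever a difference of two arguments $k$ occurs. It remains to check the three statements of Theorem~\ref{ident} for the extended function.

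By \eqref{I3},
\[
 \Delta^{\mathrm{sc}}_{\vt_0,\sigma}(x;\kappa)=\psi_{\vt_0}(x)-\psi_{\vt_0}(\sigma x/\sigma_0).
\]
This vanishes for $\sigma=\sigma_0$, which gives (a). In (b), the original components force $\vt=\vt_0$. If $\sigma\ne\sigma_0$, then $\psi_{\vt_0}(x)=\psi_{\vt_0}(\mu x)$ for all small $x>0$, where $\mu=\min(\sigma/\sigma_0,\sigma_0/\sigma)<1$. Iterating gives $\psi_{\vt_0}(x)=0$, which contradicts \eqref{pos}. In (c), the original components force $\dot\vt=0$. The new components then give $\dot\sigma\,x\,\psi_{\vt_0}'(x)=0$ on $(0,1)$. Since $\psi_{\vt_0}$ is continuous, vanishes at $0$ and is positive elsewhere, $\dot\sigma=0$.
\end{proof}

\end{document}
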